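\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqm}{\mathbb{F}_{q^m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{On the dimension of rank-metric intersecting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

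\maketitle

\begin{abstract}
A rank-metric code is intersecting if the supports of its nonzero codewords meet pairwise. Over $\fqm$, such codes are known in every dimension $k\le (m+1)/2$, whereas the known restrictions leave room for $k\approx 0.618\,m$. We prove two upper bounds on the dimension which hold for every $q$ and require only $\fq$-linearity. The first strengthens the Singleton bound whenever $2d\le n$, and the second strengthens the inequality $k\le d$. Together they give $k\le 0.572\,m+2$, and they determine the largest dimension for all $m\le 11$. We also sharpen the known relation between length and dimension. For intersecting codes of matrices with $m$ rows, we show that the largest dimension lies between $\binom{m+1}{2}$ and $0.572\,m^2+m+5$. The largest length of a nondegenerate such code has order $m^3$, so the recently stated bound $n\le 2m-1$ does not hold. The exact largest dimension remains open in general.
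\end{abstract}

\section*{Introduction}

A linear code in the Hamming metric is called \textbf{intersecting} if no two nonzero codewords have disjoint supports. The study of these codes goes back to \cite{KS,Mik}, and its central question is how large their dimension can be.

Bartoli, Borello, Marino and Scotti \cite{BBMS} carried the notion over to $\fqm$-linear rank-metric codes; see also \cite{CJR} for a link with $q$-matroids. They proved that a nondegenerate $[n,k,d]_{q^m/q}$ intersecting code with $k\ge2$ satisfies $k\le d$ and $2k-1\le n\le 2m-3$, and they gave examples for $2k-1\le n\le 2m-2k+1$. Borello, Polverino and Zullo \cite{BPZ} then used evasive subspaces to show that, for $k\ge3$ and $n=2m-r$,
\[
d\ge n-m+2 \qquad\text{and}\qquad km\le (r-1)n .
\]
All known examples have $k\le (m+1)/2$. The restrictions above, combined with the Singleton bound, give $k\le 0.618\ldots\cdot m+O(1)$.

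Most recently, Borello, Scotti and Vila \cite{BSV} studied intersecting $\fq$-spaces of $m\times n$ matrices. They showed that the dimension of such a code is at most $md$, stated the bound $n\le 2m-1$ for nondegenerate codes, and asked whether the dual approach of \cite{BPZ} extends to this setting.

The purpose of this paper is to bound the dimension in both settings at once. We prove that an intersecting code of $m\times n$ matrices, of $\fq$-dimension $K$ and minimum distance $d$, satisfies
\[
K\le \sum_{i=d}^{m}\min\{n,\,i+d-1\},
\qquad\text{and}\qquad
K\le md-\binom{2d-m}{2}+5 \quad\text{if } 2d>m+1;
\]
see Theorems \ref{thm:rows} and \ref{thm:columns}. It follows that, whatever the length,
\[
K\le \kappa m^2+m+5,\qquad \kappa=5\sqrt2-\tfrac{13}{2}=0.5710\ldots,
\]
while maximum rank distance codes reach $K=\binom{m+1}{2}$. In the $\fqm$-linear case we obtain $k\le\kappa m+2$ and, for $n\ge 4m/3$,
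\[
km\le (r-1)n-\binom{r-2}{2}.
\]
We also extend the distance bound of \cite{BPZ} to matrix codes, in a form that improves with the dual distance. Finally, we show that nondegenerate intersecting matrix codes can have length of order $m^3$, and no more.

The first bound comes from a double counting argument. The second rests on two facts used by Delsarte \cite{Del}: character sums over subspaces are nonnegative, and minimum distance forces equidistribution in the dual. We combine them with a $q$-analogue of the Bonferroni inequalities.

These results fall short of a complete solution. They do not reach the constant $1/2$. For fixed $k$ and $m\to\infty$, they improve on \cite{BPZ} only for codes with large dual distance.

The paper is structured as follows. Section \ref{sec:prel} fixes the notation and Section \ref{sec:known} collects the known results. The two bounds are proved in Sections \ref{sec:rows} and \ref{sec:columns}, and combined in Section \ref{sec:dim}. Section \ref{sec:length} deals with the length of matrix codes.

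\section{Preliminaries}\label{sec:prel}

\subsection{Rank-metric codes}

All vectors are row vectors. An $[m\times n,K,d]_q$ \textbf{code} is an $\fq$-subspace $\C$ of $\fq^{m\times n}$ of dimension $K\ge1$ in which the least rank of a nonzero element is $d$. The \textbf{support} $\supp(c)\subseteq\fq^n$ of a matrix $c$ is its row space. The code is \textbf{nondegenerate} if the supports of its codewords span $\fq^n$. Its \textbf{dual} is
\[
\C^\perp=\{b\in\fq^{m\times n} : \tr(bc^\top)=0 \text{ for all } c\in\C\}.
\]

An $[n,k,d]_{q^m/q}$ code is a $k$-dimensional $\fqm$-subspace of $\fqm^n$ with minimum rank distance $d$. Expanding its coordinates in an $\fq$-basis of $\fqm$ turns it into an $[m\times n,km,d]_q$ code with the same supports. Every bound on matrix codes therefore applies to it, with $K=km$.

\begin{theorem}[\cite{Del,Gab}]\label{thm:mrd}
Every $[m\times n,K,d]_q$ code satisfies $K\le n(m-d+1)$ and $K\le m(n-d+1)$. For every $1\le d\le\min\{m,n\}$ there is a code attaining the smaller of the two bounds. If $n\le m$, it can be chosen $\fqm$-linear.
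\end{theorem}

Codes attaining the bound are called \textbf{MRD}. For a subspace $T$ of $\fq^m$ we put
\[
\C(T)=\{c\in\C : yc=0 \text{ for all } y\in T\}.
\]
The elements of $\C(T)$ have rank at most $m-\dim T$. Hence
\begin{equation}\label{eq:vanish}
\C(T)=\{0\}\qquad\text{whenever } \dim T\ge m-d+1 .
\end{equation}

\subsection{Gaussian coefficients}

We write $\qb{a}{b}$ for the number of $b$-dimensional subspaces of $\fq^a$. Since $\prod_{i\ge1}(1-2^{-i})>1/4$, for $0\le b\le a$ we have
\begin{equation}\label{eq:gauss}
\qb{a}{b}<4\,q^{b(a-b)} .
\end{equation}
The next lemma is the standard $q$-analogue of the Bonferroni inequalities.

\begin{lemma}\label{lem:bonf}
For integers $w,z\ge0$, let
\[
S_w(z)=\sum_{l=0}^{w}(-1)^l q^{\binom l2}\qb{z}{l}.
\]
Then $S_w(0)=1$. For $z\ge1$, we have $S_w(z)\le0$ if $w$ is odd, and $S_w(z)\ge0$ if $w$ is even.
\end{lemma}

\begin{proof}
The first claim is clear. For $z\ge1$, the identity $\qb{z}{w}=\qb{z-1}{w-1}+q^w\qb{z-1}{w}$ and induction on $w$ give
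\[
S_w(z)=(-1)^w q^{\binom{w+1}{2}}\qb{z-1}{w}. \qedhere
\]
\end{proof}

\section{Rank-metric intersecting codes}\label{sec:known}

\begin{definition}[\cite{BBMS,BSV}]
A code $\C$ is \textbf{intersecting} if $\supp(c)\cap\supp(c')\ne\{0\}$ for all nonzero $c,c'\in\C$.
\end{definition}

By Grassmann's formula, every code with $2d>n$ is intersecting. This gives the examples against which our bounds should be measured.

\begin{example}\label{ex:mrd}
Let $1\le d\le m$. An MRD code with $m$ rows, length $2d-1$ and minimum distance $d$ is intersecting. Its dimension is $md$ if $2d\le m+1$, and $(m-d+1)(2d-1)$ otherwise. For $d=\lfloor m/2\rfloor+1$ the dimension equals $\binom{m+1}{2}$. For $2k\le m+1$ we obtain intersecting $[2k-1,k,k]_{q^m/q}$ codes.
\end{example}

The known restrictions in the $\fqm$-linear case are the following.

\begin{theorem}[Theorem 4.2 in \cite{BBMS}; Corollary 3.3 and Theorem 3.4 in \cite{BPZ}]\label{thm:known}
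Let $\C$ be a nondegenerate intersecting $[2m-r,k,d]_{q^m/q}$ code with $k\ge3$. Then
\[
d\ge\max\{k,\,m-r+2\}\qquad\text{and}\qquad km\le (r-1)(2m-r).
\]
\end{theorem}

\begin{remark}
With $n=2m-r$, Theorems \ref{thm:mrd} and \ref{thm:known} give
\[
km\le n(m-d+1)\le(m+d-2)(m-d+1)\le (m+k-2)(m-k+1).
\]
Hence $k\le\frac{\sqrt5-1}{2}\,m+O(1)$, which is the bound mentioned in the introduction.
\end{remark}

\section{A Singleton-type bound}\label{sec:rows}

The Singleton bound holds because forcing one more row to vanish lowers the dimension of a code by at most $n$. We show that, in an intersecting code, the row can be chosen so that the loss is bounded independently of $n$.

\begin{lemma}\label{lem:row}
Let $\C$ be an intersecting $[m\times n,K,d]_q$ code and let $T\subseteq\fq^m$ be a subspace of dimension $j<m$. There is a subspace $T'\supset T$ of dimension $j+1$ such that
\[
\dim\C(T)-\dim\C(T')\le\min\{n,\ m-j+d-1\}.
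\]
\end{lemma}

\begin{proof}
Let $\gamma=\dim\C(T)$. Choose $T'\supset T$ of dimension $j+1$ for which $\gamma'=\dim\C(T')$ is largest. For $y\notin T$, the linear map $c\mapsto yc$ from $\C(T)$ to $\fq^n$ depends only on the coset $y+T$, and its kernel is $\C(T+\langle y\rangle)$. Thus $\gamma-\gamma'\le n$, and each fibre of this map has at most $q^{\gamma'}$ elements.

Let $A$ be the support of a codeword of rank $d$. The support of every nonzero $c\in\C(T)$ meets $A$ nontrivially, so $yc=u$ for some $y\notin T$ and some nonzero $u\in A$. There are $(q^{m-j}-1)(q^d-1)$ pairs $(y+T,u)$, and each of them arises from at most $q^{\gamma'}$ codewords. Therefore
\[
q^\gamma-1\le(q^{m-j}-1)(q^d-1)\,q^{\gamma'}<q^{\gamma'+m-j+d}-1,
\]
which gives $\gamma-\gamma'\le m-j+d-1$.
\end{proof}

\begin{theorem}\label{thm:rows}
Let $\C$ be an intersecting $[m\times n,K,d]_q$ code and let $s=m-d+1$. Then
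\[
K\le\sum_{i=d}^{m}\min\{n,\,i+d-1\}\le s(2d-1)+\binom s2 .
\]
\end{theorem}

\begin{proof}
Starting from $T_0=\{0\}$, Lemma \ref{lem:row} yields a chain $T_0\subset T_1\subset\dots\subset T_s$ with $\dim T_j=j$ and
\[
\dim\C(T_j)-\dim\C(T_{j+1})\le\min\{n,\,m-j+d-1\}.
\]
We have $\C(T_0)=\C$, and $\C(T_s)=\{0\}$ by \eqref{eq:vanish}. Adding the inequalities and putting $i=m-j$ gives the first bound. The second follows by replacing each minimum with $i+d-1$.
\end{proof}

The sum equals the Singleton bound $n(m-d+1)$ when $n\le 2d-1$, and it is smaller otherwise. In particular, an MRD code with $n\ge m$ is intersecting if and only if $2d>n$. For $\fqm$-linear MRD codes with $n\le m$, this equivalence was shown in \cite{BBMS}.

We now derive two consequences for the length. The first sharpens Theorem \ref{thm:known}.

\begin{corollary}\label{cor:length}
Let $\C$ be a nondegenerate intersecting $[n,k,d]_{q^m/q}$ code with $k\ge3$ and $n=2m-r\ge 4m/3$. Then
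\[
km\le(r-1)n-\binom{r-2}{2}.
\]
\end{corollary}

\begin{proof}
Put $f(e)=\sum_{i=e}^m\min\{n,i+e-1\}$ and $d_0=m-r+2$. By Theorem \ref{thm:known} we have $d_0\le d\le m$ and $r\ge3$. For $d_0\le e<m$,
\[
f(e+1)-f(e)\le\max\{0,\,n-2e\}-\min\{n,\,2e-1\}.
\]
The right-hand side is negative, because $4e\ge4(n-m+2)\ge n+8$. Hence $km\le f(d)\le f(d_0)$ by Theorem \ref{thm:rows}. Since $2d_0-1=n-(r-3)$,
\[
f(d_0)=\sum_{l=0}^{r-2}\min\{n,\,n-(r-3)+l\}=(r-1)n-\binom{r-2}{2}. \qedhere
\]
\end{proof}

The second consequence involves the dual code, and it needs no $\fqm$-linearity.

\begin{corollary}\label{cor:dual}
Let $\C$ be an intersecting $[m\times n,K,d]_q$ code and let $1\le t\le m$. If $\C^\perp$ has no nonzero element of rank at most $t$, then
\[
d\ge n-m+t,\qquad\text{and in particular}\qquad n\le2m-t .
\]
\end{corollary}

\begin{proof}
Let $T$ have dimension $j\le t$, and let $\mathcal B_T$ be the space of matrices $\sum_i y_i^\top u_i$ with $y_i\in T$ and $u_i\in\fq^n$. Then $\dim\mathcal B_T=jn$ and $\C(T)=(\C^\perp+\mathcal B_T)^\perp$. The elements of $\mathcal B_T$ have rank at most $t$, so the sum is direct and $\dim\C(T)=K-jn$. Lemma \ref{lem:row} with $j=t-1$ now gives $n\le m-t+d$.
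\end{proof}

For $t\ge3$, this is stronger than the inequality $d\ge n-m+2$ of \cite{BPZ}.

\section{Codes with large minimum distance}\label{sec:columns}

The bound $K\le md$ of \cite{BBMS,BSV} is attained when $2d\le m+1$, by Example \ref{ex:mrd}. In this section we improve it for all larger $d$.

Throughout the section, $\C$ is an intersecting $[m\times n,K,d]_q$ code and $s=m-d+1$. After multiplying on the right by an invertible matrix, we may assume that the span of the last $d$ unit vectors of $\fq^n$ is the support of a codeword. Write each codeword as $c=(c_0\mid c_1)$, where $c_1$ consists of the last $d$ columns. Since $\C$ is intersecting,
\begin{equation}\label{eq:block}
\text{for every nonzero } c\in\C \text{ there is } y\in\fq^m \text{ with } yc_0=0 \text{ and } yc_1\ne0 .
\end{equation}

For a subspace $T$ of $\fq^m$, let $\M_T$ be the space of $d\times m$ matrices whose rows lie in $T$. Note that
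\begin{equation}\label{eq:pair}
\tr(Xc_1)=0 \text{ for all } X\in\M_T\quad\Longleftrightarrow\quad yc_1=0 \text{ for all } y\in T .
\end{equation}
Define
\begin{align*}
\C[T]&=\{c\in\C : yc_0=0 \text{ for all } y\in T\},\\
\N_T&=\{X\in\M_T : \tr(Xc_1)=0 \text{ for all } c\in\C[T]\},\\
D_T&=|\C[T]|\cdot|\{X\in\N_T : X \text{ has row space } T\}| .
\end{align*}
Thus $D_T\ge0$ for every $T$, and $D_{\{0\}}=q^K$.

\begin{lemma}\label{lem:identity}
We have $\sum_T D_T=q^{md}$, where $T$ runs over all subspaces of $\fq^m$.
\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\fq$. We sum $\psi(\tr(Xc_1))$ over all pairs $(X,c)\in\fq^{d\times m}\times\C$ with $Xc_0=0$, in two ways.

First fix $X$, with row space $T$. Then $c$ runs over $\C[T]$, and the sum over $c$ is $|\C[T]|$ if $X\in\N_T$ and $0$ otherwise. So the total is $\sum_TD_T$.

Now fix $c$. Then $X$ runs over $\M_Y$, where $Y=\{y:yc_0=0\}$. If $c\ne0$, the functional $X\mapsto\tr(Xc_1)$ is nonzero on $\M_Y$ by \eqref{eq:block} and \eqref{eq:pair}, so the sum over $X$ vanishes. If $c=0$, it equals $q^{md}$.
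\end{proof}

Let $F_j$ denote the number of $d\times m$ matrices whose row space is a given $j$-dimensional subspace. The numbers $F_{\dim T}$ also add up to $q^{md}$. We show next that $D_T$ cannot be much smaller than $F_{\dim T}$ when $\dim T>s$. This leaves little room for $D_{\{0\}}$.

\begin{lemma}\label{lem:design}
Let $T$ have dimension $j=s+w$, where $w\ge1$ and $j\le d$. Then
\[
D_T\ge F_j-q^{sd+\binom w2}\qb{j}{s}.
\]
Moreover, $D_T>0$ if $w=1$.
\end{lemma}

\begin{proof}
Let $T'\subseteq T$ have codimension $l\le w$ in $T$. If $c\in\C[T]$ satisfies $\tr(Xc_1)=0$ for all $X\in\M_{T'}$, then $c\in\C(T')$ by \eqref{eq:pair}, and hence $c=0$ by \eqref{eq:vanish}. So $\C[T]$ embeds in the dual space of $\M_{T'}$, with annihilator $\N_T\cap\M_{T'}$. This gives
\begin{equation}\label{eq:size}
|\N_T\cap\M_{T'}|=\frac{q^{(j-l)d}}{|\C[T]|}.
\end{equation}

For $X\in\M_T$ put $z(X)=j-\rk X$. The number of subspaces $T'$ of codimension $l$ in $T$ with $X\in\M_{T'}$ is $\qb{z(X)}{l}$. Write $\mathbb E_\N,\mathbb P_\N$ and $\mathbb E_\M,\mathbb P_\M$ for expectation and probability when $X$ is uniform in $\N_T$ and in $\M_T$, respectively. Then
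\[
\mathbb E_\M\qb{z}{l}=\qb{j}{l}q^{-ld}\quad(0\le l\le j),
\qquad
\mathbb E_\N\qb{z}{l}=\qb{j}{l}q^{-ld}\quad(0\le l\le w),
\]
where the second formula follows from \eqref{eq:size}. Also, by \eqref{eq:size} with $l=0$,
\[
D_T=q^{jd}\,\mathbb P_\N(z=0),\qquad F_j=q^{jd}\,\mathbb P_\M(z=0).
\]

Put $\varepsilon_l=q^{\binom l2}\qb jl q^{-ld}$, and let $v$ be the largest odd integer not exceeding $w$. Two applications of Lemma \ref{lem:bonf} give
\[
\mathbb P_\N(z=0)\ge\mathbb E_\N S_v(z)=\mathbb E_\M S_v(z)=\mathbb E_\M S_{v+1}(z)-\varepsilon_{v+1}\ge\mathbb P_\M(z=0)-\varepsilon_{v+1}.
\]
Here $v+1\in\{w,w+1\}$, and
\[
\frac{\varepsilon_{w+1}}{\varepsilon_w}=q^{w-d}\,\frac{q^s-1}{q^{w+1}-1}\le q^{s-d}<1 .
\]
Hence $D_T\ge F_j-q^{jd}\varepsilon_w$, which is the stated inequality. If $w=1$, then
\[
\mathbb P_\N(z=0)\ge\mathbb E_\N S_1(z)=1-\qb j1q^{-d}>0,
\]
because $j\le d$.
\end{proof}

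\begin{theorem}\label{thm:columns}
Let $\C$ be an intersecting $[m\times n,K,d]_q$ code. Then $K\le md$. If $2d>m+1$, then
\[
K<md\qquad\text{and}\qquad K\le md-\binom{2d-m}{2}+5 .
\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:identity} gives $q^K=D_{\{0\}}\le q^{md}$. Assume now that $x=d-s=2d-m-1$ is positive. By Lemma \ref{lem:design}, $D_T>0$ when $\dim T=s+1$, so $K<md$.

The number of $d\times m$ matrices of rank at most $s$ is at most $\qb ms q^{sd}$. Therefore Lemmas \ref{lem:identity} and \ref{lem:design} give
\begin{align*}
q^K\le q^{md}-\sum_{s<\dim T\le d}D_T
&\le\qb ms q^{sd}+\sum_{w=1}^{x}\qb{m}{s+w}\qb{s+w}{s}q^{sd+\binom w2}\\
&=\qb ms q^{sd}\sum_{w=0}^{x}q^{\binom w2}\qb{d-1}{w},
\end{align*}
where we used $m-s=d-1$.

By \eqref{eq:gauss}, the $w$-th term of the last sum is less than $4q^{e(w)}$, with $e(w)=w(d-1)-\binom{w+1}{2}$. Since $e(w)-e(w-1)=d-1-w\ge x-w$, we have $e(x)-e(x-l)\ge\binom l2$. As $\sum_{l\ge0}2^{-\binom l2}<3$, the sum is less than $12\,q^{e(x)}$. Using \eqref{eq:gauss} once more,
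\[
q^K<48\,q^{s(d-1)+sd+e(x)}=48\,q^{md-\binom{x+1}{2}} .
\]
The claim follows because $48<q^6$.
\end{proof}

\section{The largest dimension}\label{sec:dim}

We now combine the two bounds. Let $x=2d-m-1$ and $s=m-d+1$ as before. A direct computation gives
\[
md=\binom{m+1}{2}+\frac{mx}{2},\qquad s(2d-1)=\binom{m+1}{2}-\binom x2 .
\]
Thus, for $x\ge1$, Theorems \ref{thm:rows} and \ref{thm:columns} read
\begin{align}
K&\le\binom{m+1}{2}+\frac{(m+1-3x)(m+x-1)}{8},\label{eq:A}\\
K&\le\binom{m+1}{2}+\frac{x(m-x-1)}{2}+5 .\label{eq:B}
\end{align}
For $m\ge2$, the right-hand side of \eqref{eq:A} is a decreasing function of $x\ge0$.

\begin{theorem}\label{thm:main}
Let $\kappa=5\sqrt2-\frac{13}{2}=0.5710\ldots$ For every $q$ and $m$ the following hold.
\begin{itemize}
\item[(i)] The largest $\fq$-dimension of an intersecting code of matrices with $m$ rows lies between $\binom{m+1}{2}$ and $\kappa m^2+m+5$.
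\item[(ii)] The largest $k$ for which an intersecting $[n,k,d]_{q^m/q}$ code exists lies between $\lfloor(m+1)/2\rfloor$ and $\kappa m+2$.
\end{itemize}
\end{theorem}

\begin{proof}
The lower bounds are given by Example \ref{ex:mrd}. If $x\le0$, then $K\le md\le\binom{m+1}{2}$, so we may assume that $x\ge1$, and hence $m\ge2$. Put $\xi=3-2\sqrt2$, so that
\[
\frac{\xi(1-\xi)}{2}=\frac{(1-3\xi)(1+\xi)}{8}=5\sqrt2-7=\kappa-\frac12 .
\]
If $x\le\xi m$, then \eqref{eq:B} gives $K\le\kappa m^2+m/2+5$. If $x\ge\xi m$, then \eqref{eq:A} gives $K\le\kappa m^2+(1+\xi)m/2$. This proves (i).

Part (ii) follows from (i) with $K=km$ when $m\ge5$, and from $k\le d\le m$ when $m\le4$.
\end{proof}

In several situations the lower bound in (ii) is exact.

\begin{corollary}\label{cor:exact}
Let $\C$ be an intersecting $[n,k,d]_{q^m/q}$ code. Then $k\le(m+1)/2$ in each of the following cases:
\begin{itemize}
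\item[(i)] $d=k$;
\item[(ii)] $d\ge 2(m+1)/3$;
\item[(iii)] $m\le11$, or $m\in\{13,15,17\}$.
\end{itemize}
In particular, for the values of $m$ in (iii) and for every $q$, an intersecting code of dimension $k$ over $\fqm$ exists if and only if $2k-1\le m$.
\end{corollary}

\begin{proof}
Suppose that $k>(m+1)/2$. Theorem \ref{thm:columns} gives first $d\ge k$, so that $2d>m+1$, and then $d\ge k+1$. This settles (i).

In case (ii) we have $3x\ge m+1$, so \eqref{eq:A} gives $km\le\binom{m+1}{2}$, a contradiction.

For (iii), note that $x\ge2k+1-m$. If $m$ is even, then $x\ge3$ and $km-\binom{m+1}{2}\ge m/2$. By \eqref{eq:A} we get $(m-8)(m+2)\ge4m$, so $m\ge12$. If $m$ is odd, then $x\ge4$ and $km-\binom{m+1}{2}\ge m$. By \eqref{eq:A} we get $(m-11)(m+3)\ge8m$, so $m\ge19$.

The last statement follows from Example \ref{ex:mrd}.
\end{proof}

\section{The length of intersecting matrix codes}\label{sec:length}

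In \cite[Section 2]{BSV} it is stated that a nondegenerate intersecting code of $m\times n$ matrices satisfies $n\le2m-1$. This fails already for $m=3$.

\begin{example}
Let $J\in\fq^{3\times3}$ have irreducible characteristic polynomial, and consider the code formed by the $3\times6$ matrices
\[
\begin{pmatrix} v&0\\ vJ&0\\ 0&v\end{pmatrix},\qquad v\in\fq^3 .
\]
It is nondegenerate. For $v\ne0$, the first two rows span a $2$-dimensional subspace of $\fq^3\times\{0\}$, and any two such subspaces meet nontrivially. So the code is intersecting, and $n=6>2m-1$.
\end{example}

The same construction, together with Theorem \ref{thm:main}, determines the order of magnitude of the largest length.

\begin{theorem}\label{thm:length}
Let $m\ge2$, and let $N_q(m)$ be the largest length of a nondegenerate intersecting code of matrices with $m$ rows over $\fq$. Then
\[
\frac{m(m-1)(2m+1)}{27}\le N_q(m)\le m(\kappa m^2+m+5).
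\]
\end{theorem}

\begin{proof}
In a nondegenerate code, the rows of the elements of a basis span $\fq^n$. Hence $n\le mK$, and the upper bound follows from Theorem \ref{thm:main}.

For the lower bound, let $m_1=\lfloor2m/3\rfloor$. By Example \ref{ex:mrd}, there is an intersecting code $\C_1$ with $m_1$ rows and dimension $K_1=\binom{m_1+1}{2}$. Restricting to the span of its supports, we may assume that it is nondegenerate. Fix an isomorphism $v\colon\C_1\to\fq^{1\times K_1}$, and let $\C$ consist of the block diagonal matrices
\[
\mathrm{diag}\bigl(c,\,v(c),\dots,v(c)\bigr),\qquad c\in\C_1,
\]
with $m-m_1$ copies of $v(c)$. This code has $m$ rows and is nondegenerate. The support of the displayed codeword contains $\supp(c)\times\{0\}$, so $\C$ is intersecting. Its length is at least
\[
(m-m_1)\binom{m_1+1}{2}\ge\frac m3\cdot\frac12\cdot\frac{2m-2}{3}\cdot\frac{2m+1}{3}=\frac{m(m-1)(2m+1)}{27}. \qedhere
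\]
\end{proof}

\begin{remark}
The argument in \cite{BSV} treats every $\fqm$-subspace of codimension $2$ of $\fqm^K$ as one of the form $S\otimes\fq^m$. Only the subspaces defined over $\fq$ have this form. The bound $n\le2m-1$ does hold when $\C^\perp$ has no element of rank one, by Corollary \ref{cor:dual} with $t=1$. The length bounds of \cite{BBMS,BPZ} for $\fqm$-linear codes are not affected.
\end{remark}

\section{Conclusions}

We proved two bounds on the dimension of rank-metric intersecting codes, valid for all $\fq$-linear codes and all $q$. They lower the asymptotic bound on $k/m$ from $0.618\ldots$ to $0.571\ldots$, against the value $1/2$ reached by MRD codes. For matrix codes, they determine the largest dimension up to an asymptotic factor smaller than $1.143$, and the largest length up to a constant factor.

Two problems are left open. The first is whether every intersecting code of matrices with $m$ rows has dimension at most $\binom{m+1}{2}$. A positive answer would extend the last statement of Corollary \ref{cor:exact} to all $m$. By Theorem \ref{thm:columns} and \eqref{eq:A}, a counterexample must satisfy $(m+1)/2<d<2(m+1)/3$. Our proofs only use that a single $d$-dimensional subspace meets all the supports, so a stronger use of the intersecting property may help.

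The second is the largest length of a nondegenerate $\fqm$-linear intersecting code when $k$ is fixed and $m$ is large. There the correction term in Corollary \ref{cor:length} is negligible, and the gap between roughly $2m-2k$ and $2m-k/2$ remains.

\begin{thebibliography}{BBMS25}

\bibitem[BBMS25]{BBMS}
D.~Bartoli, M.~Borello, G.~Marino, and M.~Scotti.
Linear rank-metric intersecting codes.
arXiv:2507.00569, 2025.

\bibitem[BPZ26]{BPZ}
M.~Borello, O.~Polverino, and F.~Zullo.
On the existence of linear rank-metric intersecting codes.
arXiv:2604.02004, 2026.

\bibitem[BSV26]{BSV}
M.~Borello, M.~Scotti, and L.~Vila.
Rank-metric intersecting codes.
arXiv:2611.05059, 2026.

\bibitem[CJR26]{CJR}
F.~Conca, B.~Jany, and A.~Ravagnani.
Intersecting codes and the connectivity of $q$-matroids.
arXiv:2602.13107, 2026.

\bibitem[Del78]{Del}
P.~Delsarte.
Bilinear forms over a finite field, with applications to coding theory.
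\emph{J. Combin. Theory Ser. A}, 25:226--241, 1978.

\bibitem[Gab85]{Gab}
E.~M.~Gabidulin.
Theory of codes with maximum rank distance.
\emph{Problems Inform. Transmission}, 21:1--12, 1985.

\bibitem[KS83]{KS}
G.~O.~H.~Katona and J.~Srivastava.
Minimal $2$-coverings of a finite affine space based on $GF(2)$.
\emph{J. Statist. Plann. Inference}, 8:375--388, 1983.

\bibitem[Mik84]{Mik}
D.~Mikl\'os.
Linear binary codes with intersection properties.
\emph{Discrete Appl. Math.}, 9:187--196, 1984.

\end{thebibliography}

\end{document}
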